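\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\sQ{\mathsf Q}
\newcommand\sJ{\mathsf J}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\hX{\widehat{\mathcal X}}
\newcommand\hl{\widehat\lambda}
\newcommand\hk{\widehat\kappa}
\newcommand\hh{\widehat h}
\newcommand\dd{\,\mathrm d}
\newcommand\step[2]{\medskip\noindent\emph{Step #1: #2.}}

\title[Moment asymptotics for unbalanced P\'olya urns]
{Moment asymptotics and polynomial large deviations for unbalanced
P\'olya urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

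\begin{document}

\begin{abstract}
We find the asymptotics of every positive moment of the number $X_{ni}$ of
balls of colour $i$ after $n$ draws from a P\'olya urn with finitely many
colours. The replacements are nonnegative and discrete, and may be random. The
urn need not be balanced, irreducible or triangular. Whenever the replacements
have the relevant moments,
$\E X_{ni}^p\sim Cn^\alpha(\log n)^\beta(\log\log n)^\eta$, with explicit
exponents; $\alpha$ is a piecewise linear function of $p$.

We deduce a necessary and sufficient condition for convergence in $L^p$ in the
strong law, which solves a problem of Janson for these urns. There is an
explicit critical value of $p$, and it can be finite even if the limit has
moments of all orders. We also find, up to constant factors, the polynomially
small probabilities that govern the larger moments.

The proofs stop the continuous-time urn at a geometrically distributed draw.
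Conditioning this draw to be late gives another branching process, in which
the fast colours are frozen for a while.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider an urn with a finite set $\sQ$ of colours, and let
$X_n=(X_{nk})_{k\in\sQ}\in[0,\infty)^\sQ$ be its composition after $n$ draws.
Colour $k$ has an \emph{activity} $a_k\ge0$ and a possibly random
\emph{replacement vector} $\xi_k=(\xi_{kl})_{l\in\sQ}$. In the next draw,
colour $k$ is chosen with probability $a_kX_{nk}/(a\cdot X_n)$, and an
independent copy of $\xi_k$ is then added to $X_n$. The urn is
\emph{balanced} if $a\cdot\xi_k$ is the same constant for all $k$ with
$a_k>0$, and \emph{triangular} if the colours can be ordered so that
$\xi_{kl}=0$ for $k>l$.

Janson \cite[Theorem 1.8]{J24} proved for triangular urns that, as
$n\to\infty$,
\begin{equation}\label{slln}
 X_{ni}/b_n\longrightarrow\hX_i\in(0,\infty)\qquad\text{a.s.},
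\end{equation}
where $b_n$ is an explicit product of powers of $n$ and $\log n$. He also
proved that \eqref{slln} holds in $L^p$ if the urn is balanced. For unbalanced
urns he showed that this can fail, and asked when it is true
\cite[Problem 12.6]{J24}. He conjectured that it is true for the two-colour
urns in \cite[Theorem 1.6]{J06}, and noted that the growth of the moments is
unknown even for a diagonal urn with two colours
\cite[Remark 12.1 and Example 14.2]{J24}.

Other work on moments has relied on balance too. For triangular urns, see
Flajolet, Dumas and Puyhaubert \cite{FDP} and Bose, Dasgupta and Maulik
\cite{BDM}. For more general balanced urns, see Pouyanne \cite{Pou}, Janson and
Pouyanne \cite{JP} and Janson \cite{J20,J25}. Desmarais \cite{Des} recently
treated urns that are balanced in expectation. In all these cases, the mean
increase of the total activity does not depend on the drawn colour.

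The purpose of the present paper is to find all moments without any such
assumption, and for an arbitrary pattern of replacements. The answer is
governed by rare events that \eqref{slln} does not see. In the continuous-time
version of the urn, a ball of colour $l$ needs a time $h_l$, typically of order
$\log n$, to give rise to $n$ draws. If the $n$th draw is to come as late as
time $u$, then draws that add colour $l$ have to be avoided until about time
$u-h_l$. From a state $x$, this has a probability $e^{-\Psi(x,u)}$ which is
only polynomially small in $n$. Meanwhile, a ball of a slow colour $j$ produces
about $m_j(u)$ balls of colour $i$. Our main result says that these scenarios
account for every moment.

We use the assumptions (A1)--(A3) of Section~\ref{SSA} and the notation of
Sections~\ref{SSgraph}--\ref{SSmore}; in particular, $\sJ$ is a set of
ancestors of $i$, and $\cS_j$ is a finite set of states. In the main case
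$\lambda_i^*>0$, the limit \eqref{slln} holds for all our urns
(Section~\ref{Scont}). The simpler case $\lambda_i^*=0$ is settled in
Theorem~\ref{T0}.

\begin{theorem}\label{T1}
Consider a P\'olya urn satisfying \textup{(A1)--(A3)} and a colour $i$ with
$\lambda_i^*>0$. Let $p>0$, and suppose that $\E\xi_{kl}^p<\infty$ for all
$k,l$. Then there are constants $C,C'\in(0,\infty)$ such that
\begin{equation}\label{t1}
 \E X_{ni}^p\sim C\sum_{j\in\sJ}\sum_{x\in\cS_j}
 \int_0^{h_j}m_j(u)^pe^{-\Psi(x,u)}\dd u
 \sim C'n^\alpha(\log n)^\beta(\log\log n)^\eta .
\end{equation}
Here
\begin{equation}\label{alpha}
 \alpha=\max_{j\in\sJ}\ \max_{x\in\cS_j}\ \max_{l:\,\mu_l\ge\mu_j}
 \Bigl\{\frac{p\lambda_{ji}}{\mu_l}
 -\sum_ka_kx_k\E\Bigl(\frac1{\mu_l}-\frac1{\mu(\xi_k)}\Bigr)^+\Bigr\},
\end{equation}
while $\beta\in\mathbb R$ and $\eta\in\{0,1\}$ are given by
Lemma~\ref{LI}.
\end{theorem}

Let $I_n$ denote the sum of integrals in \eqref{t1}. Let $I_n'$ be the same sum
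with the integrals restricted to $u\ge\hh+\sqrt{\log\log n}$, where
$\hh:=\min_lh_l$.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, the limit \eqref{slln} holds in
$L^p$ if and only if $I_n'=o(b_n^p)$.

In particular, let $p_i\in(0,\infty]$ be the number defined in \eqref{pi}. If
$p<p_i$, then \eqref{slln} holds in $L^p$. If $p>p_i$, then
$\E(X_{ni}/b_n)^p\to\infty$, at least as fast as a power of $\log n$.
\end{theorem}

At $p=p_i$, convergence in $L^p$ may hold or fail (Example~\ref{Ewrong}).
Whether $p_i$ is finite depends only on the mean replacements and the
activities.

\begin{corollary}\label{C1}
Let $\lambda_i^*>0$. Then $p_i=\infty$ if and only if every $j\in\sJ$ satisfies
\begin{enumerate}
\item[(i)] $\lambda_{ji}/\mu_j\le\lambda_i^*/\hl$;
\item[(ii)] if $\lambda_{ji}=\lambda_i^*$ and $\mu_j=\hl$, then
$\kappa_{ji}-\nu_j\lambda_i^*/\hl\le\gamma_i$.
\end{enumerate}
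\end{corollary}

These conditions hold for balanced urns, and for the urns in Janson's
conjecture (Example~\ref{Echain}). On the other hand, Example~\ref{Ewrong}
gives a three-colour urn where $X_{n2}/X_{n1}\to1$ a.s.\ and the common limit
in \eqref{slln} has all moments, although $\E X_{n1}^2\asymp n$ and
$\E X_{n2}^2\asymp n^{5/4}$. The behaviour of the moments can thus not be read
off from the limit.

The last main result describes the rare events themselves.

\begin{theorem}\label{T3}
Assume \textup{(A1)--(A3)}, that all $\xi_{kl}$ have moments of all orders, and
that $\lambda_i^*>0$. Let $y>\lambda_i^*/\hl$ be different from all
$\lambda_{ji}/\mu_j$, $j\in\sJ$. Put
$\sJ_y:=\{j\in\sJ:\lambda_{ji}>y\mu_j\}$ and
$u_j:=(y\log n-\kappa_{ji}\log\log n)/\lambda_{ji}$. If $\sJ_y\ne\emptyset$,
then
\begin{equation}\label{t3}
 \P(X_{ni}\ge n^y)\asymp\max_{j\in\sJ_y}\max_{x\in\cS_j}e^{-\Psi(x,u_j)}
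 =n^{-\Lambda(y)+o(1)},
\end{equation}
where
\[
 \Lambda(y):=\min_{j\in\sJ_y}\min_{x\in\cS_j}\sum_ka_kx_k
 \E\Bigl(\frac y{\lambda_{ji}}-\frac1{\mu(\xi_k)}\Bigr)^+ .
\]
If $\sJ_y=\emptyset$, then $\P(X_{ni}\ge n^y)=O(n^{-K})$ for every $K$.
\end{theorem}

\begin{remark}
We do not treat urns with subtractions, or replacements that can be positive
but arbitrarily small. The constant $C$ in \eqref{t1} is obtained as a limit,
and we evaluate it only in Example~\ref{Ediag}. Our results concern ordinary
moments. They also give the order of the variance when $\hX_i$ is
non-degenerate, since the variance is then comparable to the second moment.
They do not describe fluctuations around a deterministic limit.
\end{remark}

\begin{remark}
We use the embedding of Athreya and Karlin \cite{AK}, and we count draws and
follow groups of balls by means of extra colours, as in \cite{J24}. It is well
known that a single-type supercritical branching process is most likely to be
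small by starting late; see Fleischmann and Wachtel \cite{FW} and M\"orters and
Ortgiese \cite{MO}. Ney and Vidyashankar \cite{NV} found a corresponding phase
transition for harmonic moments. In our problem several groups of colours are
delayed, by different amounts, while others grow freely, and the process is
observed at a random time.
\end{remark}

\subsection{Contents}
Section~\ref{Snot} contains notation, and Section~\ref{Scont} an estimate for
the continuous-time urn. Section~\ref{Sgeo} introduces the geometric stopping
time. The main bounds are in Section~\ref{Sbounds}. Theorem~\ref{T1} is proved
in Section~\ref{Spf}, Theorem~\ref{T2} and Corollary~\ref{C1} in
Section~\ref{SLp}, and Theorem~\ref{T3} in Section~\ref{SLD}.
Section~\ref{Sex} gives examples.

\section{Some notation and other preliminaries}\label{Snot}

\subsection{Standing assumptions}\label{SSA}
\begin{enumerate}
\item[(A1)] $X_0$ is deterministic and $a\cdot X_0>0$. If $a_k=0$, then
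$\xi_k=0$. Every colour appears with positive probability.
\item[(A2)] Each $\xi_{kl}$ is nonnegative and takes only finitely many values
in any bounded interval.
\item[(A3)] $\E\xi_{kl}^2<\infty$ for all $k,l$.
\end{enumerate}
Condition (A2) covers all integer-valued, and all deterministic, nonnegative
replacements. It implies that the nonzero values of the $\xi_{kl}$ are bounded
away from $0$.

\subsection{General notation}
The letters $c,C$ denote positive constants that may change from line to line.
They may depend on the urn, $i$ and $p$, but not on $n$ or on time variables.
We always take $n$ large. We write $f\asymp g$ for $cg\le f\le Cg$, and let
$q:=|\sQ|$, $|x|:=\sum_k|x_k|$ and $1/0:=\infty$. The unit vectors are $e_k$,
and $\P_x,\E_x$ refer to the urn started at $x$.

\subsection{The colour graph}\label{SSgraph}
Let $A:=(a_k\E\xi_{kl})_{k,l}$, and draw an edge $k\to l$, possibly a loop,
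when $A_{kl}>0$. Write $j\preceq i$ if there is a path, possibly of length $0$,
from $j$ to $i$. The strongly connected components are called \emph{classes}.
The \emph{root} of a class is the Perron--Frobenius eigenvalue of the
corresponding block of $A$. In a triangular urn the classes are single colours,
with roots $a_k\E\xi_{kk}$.

A path has \emph{type} $(\lambda,\kappa)$ if $\lambda$ is the largest root of a
class that it meets, and it meets exactly $\kappa+1$ classes with this root.
Types are ordered lexicographically; extending a path cannot lower its type.
Define
\begin{align*}
 (\lambda_{ji},\kappa_{ji})&:=\text{the largest type of a path from $j$ to $i$}
 \quad(j\preceq i),\\
 (\lambda_i^*,\kappa_i)&:=\text{the largest type of a path ending in $i$},\\
 (\mu_j,\nu_j)&:=\text{the largest type of a path starting in $j$},\\
 (\hl,\hk)&:=\text{the largest type of any path}.
\end{align*}
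By (A1), the second and fourth maxima are attained by paths starting in a
colour present in $X_0$. It is standard that, for $j\preceq i$ and some
$c_{ji}>0$,
\begin{equation}\label{mean}
 (e^{tA})_{ji}\sim c_{ji}t^{\kappa_{ji}}e^{\lambda_{ji}t},\qquad t\to\infty.
\end{equation}
(Expand $e^{tA}$ as a sum over chains of classes. Each term is a convolution of
exponentials of irreducible blocks, to which the Perron--Frobenius theorem
applies.)

\subsection{More notation}\label{SSmore}
Suppose that $\hl>0$. Define the \emph{horizon} of colour $l$ by
\begin{equation}\label{h}
 h_l:=(\log n-\nu_l\log\log n)/\mu_l,
\end{equation}
with $h_l=\infty$ if $\mu_l=0$. For large $n$, larger types give smaller
horizons, so $\hh=(\log n-\hk\log\log n)/\hl$. For a vector $z\ge0$, let
$h(z):=\min\{h_l:z_l>0\}$ and $\mu(z):=\max\{\mu_l:z_l>0\}$, with $h(0)=\infty$
and $\mu(0)=0$. We have
\begin{equation}\label{mono}
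 h(\xi_k)\ge h_k\quad\text{a.s.},\qquad\P\bigl(h(\xi_k)=h_k\bigr)>0.
\end{equation}
For the second claim, let $\mu_k>0$. If the class of $k$ has root $\mu_k$, use
an edge from $k$ within this class. Otherwise, use the first edge of a path of
maximal type from $k$. The \emph{cost} is
\begin{equation}\label{Psi}
 \Psi(x,u):=\sum_ka_kx_k\E\bigl(u-h(\xi_k)\bigr)^+ .
\end{equation}

Let $\cS$ be the set of states that $X_0,X_1,\dots$ can visit. Let $\cS_j$ be
the set of minimal elements, for the coordinatewise order, of
$\{x\in\cS:x_j>0\}$. By (A2), each coordinate ranges over a set that is finite
in bounded intervals. Hence Dickson's lemma shows that $\cS_j$ is finite, and
that every $y\in\cS$ with $y_j>0$ dominates some $x\in\cS_j$. If $X_{0j}>0$,
then simply $\cS_j=\{X_0\}$.

The points $0$, $\infty$ and $h_l$, $l\in\sQ$, divide $(0,\infty)$ into
intervals that we call \emph{stretches}. The length of a bounded stretch is
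asymptotic to a multiple of $\log n$ or of $\log\log n$. On each stretch,
$\Psi(x,\cdot)$ is linear with a slope that does not depend on $n$. It vanishes
on $[0,\hh]$. Since $X_0$ contains a colour with horizon $\hh$, \eqref{mono}
yields
\begin{equation}\label{slope}
 \frac{\partial}{\partial u}\Psi(x,u)\ge c,\qquad u>\hh,\quad x\in\cS.
\end{equation}

Now fix $p>0$ and a colour $i$ with $\lambda_i^*>0$. Let
$|x|_i:=\sum_{l\preceq i}x_l$ and
\begin{gather}
 b_n:=n^{\lambda_i^*/\hl}(\log n)^{\gamma_i},\qquad
 \gamma_i:=\kappa_i-\hk\lambda_i^*/\hl,\label{bn}\\
 \sJ:=\{j\preceq i:\lambda_{ji}>0\},\qquad
 m_j(u):=(1+u)^{\kappa_{ji}}e^{\lambda_{ji}u}\quad(j\in\sJ),\\
 w_{jx}(u):=m_j(u\wedge h_j)^pe^{-\Psi(x,u)}\qquad(x\in\cS_j).\label{w}
\end{gather}
Note that $h_j<\infty$ for $j\in\sJ$, and that
$\max_{j\in\sJ}m_j(\hh)\asymp b_n$. Each $w_{jx}$ varies by at most a bounded
factor on intervals of length $1$. By \eqref{slope}, it decreases exponentially
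after $h_j$. Thus
\begin{equation}\label{Ibounds}
 \sum_{j\in\sJ}\sum_{x\in\cS_j}\int_0^\infty w_{jx}(u)\dd u\asymp I_n
 \ge cb_n^p .
\end{equation}

A \emph{scenario} is a triple $(j,x,l)$ with $j\in\sJ$, $x\in\cS_j$ and
$h_l\le h_j$. Its \emph{gain} is
\begin{equation}\label{gain}
\begin{split}
 g_n&:=\log\frac{m_j(h_l)}{b_n}\\
 &\phantom{:}=\Bigl(\frac{\lambda_{ji}}{\mu_l}-\frac{\lambda_i^*}{\hl}\Bigr)\log n
 +\Bigl(\kappa_{ji}-\frac{\nu_l\lambda_{ji}}{\mu_l}-\gamma_i\Bigr)\log\log n
 +O(1).
\end{split}
\end{equation}
The cost $\Psi(x,h_l)$ is also a linear combination of $\log n$ and
$\log\log n$. Moreover, $\Psi(x,h_l)\asymp h_l-\hh$ and
$g_n\le C(1+h_l-\hh)$. We may therefore define, with $\min\emptyset=\infty$,
\begin{equation}\label{pi}
 p_i:=\min\Bigl\{\lim_{n\to\infty}\frac{\Psi(x,h_l)}{g_n}:
 (j,x,l)\text{ is a scenario with }g_n\to+\infty\Bigr\}>0.
\end{equation}

We call a function of $n$ a \emph{scale} if it is asymptotic to
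$cn^\alpha(\log n)^\beta(\log\log n)^\eta$ for some $c>0$, $\alpha$, $\beta$
and $\eta\in\{0,1\}$. The ratio of two scales has a limit in $[0,\infty]$.

\begin{lemma}\label{LI}
$I_n$ is a scale, with $\alpha$ given by \eqref{alpha}. Its order is the
largest among those of
\begin{enumerate}
\item[(i)] $w_{jx}(h_l)$, for the scenarios $(j,x,l)$;
\item[(ii)] $(h''-h')w_{jx}(h')$, for $j\in\sJ$, $x\in\cS_j$ and the stretches
$(h',h'']\subseteq(0,h_j]$ on which $\Psi(x,\cdot)$ has slope $p\lambda_{ji}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a stretch $(h',h'']\subseteq(0,h_j]$, the function $w_{jx}(u)$ is
proportional to $(1+u)^{p\kappa_{ji}}e^{\sigma u}$, with $\sigma$ independent
of $n$. On the first stretch $\sigma>0$, and on the others
$h'\asymp h''\asymp\log n$. Hence the integral over the stretch is asymptotic
to a multiple of $w_{jx}(h')$, $(h''-h')w_{jx}(h')$ or $w_{jx}(h'')$, according
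as $\sigma$ is negative, zero or positive. By \eqref{h} and \eqref{Psi},
$w_{jx}(h_l)$ is a scale whose power of $n$ is the expression in braces in
\eqref{alpha}.
\end{proof}

\subsection{The continuous-time urn}
Let $X(t)$ be the Markov process, started at $X_0$, in which colour $k$ is
drawn at rate $a_kX_k(t)$. Let $(\cF_t)$ be its filtration, $N(t)$ the number
of draws up to time $t$, and $T_n$ the time of the $n$th draw. We take
$X_n=X(T_n)$; see \cite{AK} and \cite[Section 2]{J24}.

The process has the \emph{branching property}: started at $x+y$, it is the sum
of independent copies started at $x$ and at $y$. We speak of balls and their
descendants also when the amounts are not integers. Formally, the balls are
given labels, which are inherited by what is added when they are drawn.

The counter $N(t)$ can be viewed as an extra colour of activity $0$, which
receives one ball at every draw. If $\mu_j>0$, the largest type of a path from
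$j$ to this colour is $(\mu_j,\nu_j)$.

\section{Growth in continuous time}\label{Scont}

We begin with a simple moment bound. Let $r\ge2$ and $\xi_{kl}\in L^r$. Suppose
that an increasing process $V$ changes only at draws, by at most $|z|$ if the
replacement is $z$. Suppose also that the draws with replacement $z$ that
change $V$ have intensity at most $f(s)V(s-)\sum_ka_k\P(\xi_k=z)$, with $f$
deterministic. Since
$V\{(1+V+|z|)^r-(1+V)^r\}\le r(1+|z|)^r(1+V)^r$, Gronwall's inequality, after
localization, gives
\begin{equation}\label{gron}
 \|1+V(t)\|_r\le\|1+V(s)\|_r\exp\Bigl(C\int_s^tf\Bigr),\qquad s\le t.
\end{equation}

The next lemma is a version of the theorem of Kesten and Stigum \cite{KS} on
decomposable branching processes; for triangular urns it is contained in
\cite{J24}. We give a proof of the form that we need. Here $i$ may be any
colour, including the counter.

\begin{lemma}\label{Lgrowth}
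Let $r\ge2$ and $\xi_{kl}\in L^r$ for all $k,l$. Let
$m(t)=(1+t)^\kappa e^{\lambda t}$ with $\lambda>0$ and $\kappa\ge0$. Start the
urn at $x$, and suppose that $(\lambda_{ji},\kappa_{ji})\le(\lambda,\kappa)$
for every $j\preceq i$ with $x_j>0$. Then $X_i(t)/m(t)$ converges a.s., and
\begin{equation}\label{growth}
 \Bigl\|\sup_{t\ge0}|X(t)|_i/m(t)\Bigr\|_r\le C(1+|x|_i).
\end{equation}
If $(\lambda_{ji},\kappa_{ji})=(\lambda,\kappa)$ for one such $j$, then the
limit is a.s.\ positive.
\end{lemma}

\begin{proof}
Discard the colours that do not lie on a path from the support of $x$ to $i$;
this does not affect the others. By \eqref{mean}, the matrix $e^{tA}/m(t)$ now
has a finite limit. By the branching property and Minkowski's inequality, it
suffices to prove \eqref{growth} for $|x|\le1$.

The process $M(t):=X(t)-x-\int_0^tX(s)A\dd s$ is a martingale, and pathwise
\begin{equation}\label{duh}
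 X(t)=xe^{tA}+\int_0^t\mathrm dM(s)\,e^{(t-s)A}.
\end{equation}
Let $D_k:=\sup_{0\le s\le1}|M(k+s)-M(k)|$. Given $\cF_k$, split $X(k)$ into
$\lceil|X(k)|\rceil$ parts of size at most $1$. Then $M(k+\cdot)-M(k)$ is a sum
of independent martingales, each bounded in $L^r$ on $[0,1]$ by \eqref{gron}.
The Doob and Marcinkiewicz--Zygmund inequalities yield
\begin{equation}\label{Dk}
 \|D_k\|_r\le C\bigl\|1+|X(k)|\bigr\|_r^{1/2}.
\end{equation}
By integration by parts, the part of the integral in \eqref{duh} that comes
from $(k,k+1]$ is at most $CD_km(t-k)\le CD_ke^{-\lambda k}m(t)$. Hence
\begin{equation}\label{dom}
 |X(t)|/m(t)\le C+C\sum_{k\le t}e^{-\lambda k}D_k .
\end{equation}
The numbers $B_t:=\max_{k\le t}\|1+|X(k)|\|_r/m(k)$ are finite by \eqref{gron}.
Since $\sum_ke^{-\lambda k}m(k)^{1/2}<\infty$, \eqref{Dk} and \eqref{dom} give
$B_t\le C+CB_t^{1/2}$, so $B_t\le C$. Consequently
$\sum_ke^{-\lambda k}D_k\in L^r$, which proves \eqref{growth}. After division
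by $m(t)$, the contribution of each $(k,k+1]$ to \eqref{duh} converges as
$t\to\infty$. Dominated convergence gives the a.s.\ limit.

Finally, take a path of type $(\lambda,\kappa)$ from $j$ to $i$, and a colour
$l$ in its first class of root $\lambda$. By \eqref{mean} and \eqref{growth},
the limit for the urn started at $e_l$ has positive mean. It is thus positive
with some probability $c>0$. A colour of positive activity is drawn infinitely
often once it is present. Hence all colours in the class of $l$ appear, and
$X_l(t)\to\infty$ a.s. By the branching property, the original limit vanishes
with probability at most $\E(1-c)^{\lfloor X_l(t)\rfloor}\to0$.
\end{proof}

In particular, the Markov property gives
\begin{equation}\label{onestep}
 \E\bigl[X_i(t+1)^p\mid\cF_t\bigr]\le C\bigl(1+|X(t)|_i\bigr)^p,
 \qquad 0<p\le r,
\end{equation}
and the same holds for the descendants of any set of balls present at time $t$.

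If $\hl>0$, the lemma shows that $N(t)t^{-\hk}e^{-\hl t}$ has a.s.\ a positive
finite limit. Since $N(T_n)=n$, the difference $T_n-\hh$ converges a.s. If
$\lambda_i^*>0$, another application of the lemma yields \eqref{slln}, with
$b_n$ as in \eqref{bn}.

\section{Stopping at a geometric draw}\label{Sgeo}

Let $\theta:=1/n$, where $n$ now may be any large real number. Mark the draws
independently with probability $1-e^{-\theta}$, and let $G$ be the time of the
first marked draw. Given the whole urn process, $G>t$ has probability
$e^{-\theta N(t)}$. Furthermore,
\begin{equation}\label{abel}
 \E X_i(G)^p=\sum_{k\ge1}(1-e^{-\theta})e^{-\theta(k-1)}\E X_{ki}^p .
\end{equation}

Let $\psi=(\psi_k)_{k\in\sQ}$ solve
\begin{equation}\label{ode}
 \psi_k'(u)=a_k\bigl(1-\E e^{-\theta-\xi_k\cdot\psi(u)}\bigr),\qquad\psi(0)=0.
\end{equation}
Each $\psi_k$ is increasing, and therefore also convex. By \eqref{ode},
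$\exp\{-\theta N(s)-X(s)\cdot\psi(t-s)\}$, $0\le s\le t$, has no drift, so it
is a bounded martingale. Hence
\begin{equation}\label{surv}
 \P_x(G>t)=\E_xe^{-\theta N(t)}=e^{-x\cdot\psi(t)}.
\end{equation}

Conditioning on $G>t$ is the change of measure given by this martingale. Under
the conditioned law, draws of colour $k$ with replacement $z$ thus occur at
time $s\le t$ at rate
\begin{equation}\label{tilt}
 a_kX_k(s)\P(\xi_k=z)\,e^{-\theta-z\cdot\psi(t-s)},
\end{equation}
and after time $t$ at the original rates. The conditioned process still has the
branching property. The last factor in \eqref{tilt} is at most $1$. The process
can therefore be obtained from the original one by deleting some draws together
with all their consequences. In particular, it is stochastically smaller.

\begin{lemma}\label{Lpsi}
Suppose that $\hl>0$, and let $r_k(u):=\psi_k(u)-\Psi(e_k,u)$.
\begin{enumerate}
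\item[(i)] If $\mu_l>0$ and $u\ge h_l-1$, then $\psi_l(u)\ge c(2+u-h_l)$.
\item[(ii)] $r_k(u)\ge-C$ for all $u$, and $|r_k(u)|\le C$ for $u\le\log^2n$.
\item[(iii)] If $\mu_l>0$ and $s$ is fixed, then $r_k(h_l+s)$ converges as
$n\to\infty$. If $u_n$ lies in a given bounded stretch and its distance to both
ends tends to $\infty$, then $r_k(u_n)$ tends to a limit that depends only on
$k$ and the stretch.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_l>0$. By Lemma~\ref{Lgrowth}, under $\P_{e_l}$ the variable
$\theta N(h_l+s)$ has a.s.\ a positive finite limit. Thus, by \eqref{surv},
\begin{equation}\label{phi}
 \psi_l(h_l+s)\to\varphi_l(s)\in(0,\infty)
\end{equation}
for each fixed $s$. In particular $\psi_l(h_l-1)\ge c$ for all such $l$. Then
\eqref{mono} and \eqref{ode} give $\psi_l'\ge c$ on $[h_l-1,\infty)$. This
proves (i).

By Jensen's inequality, $\psi_l(u)\le\theta\E_{e_l}N(u)$. By \eqref{mean}, this
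is at most $Ce^{-c(h_l-u)}$ if $u\le h_l<\infty$, and at most
$C\theta(1+u)^q$ if $h_l=\infty$. Except at the horizons,
\[
 r_k'(u)=a_k\E\bigl[1-e^{-\theta-\xi_k\cdot\psi(u)};\,u<h(\xi_k)\bigr]
 -a_k\E\bigl[e^{-\theta-\xi_k\cdot\psi(u)};\,u>h(\xi_k)\bigr].
\]
Put $f(u):=\sum_{l:\mu_l>0}e^{-c|u-h_l|}$, with $c$ small. Using
$1-e^{-v}\le v$ and the bounds just given, the first term is at most
$Cf(u)+C\theta(1+u)^q$. By (i) and (A2), the second expectation is at most
$Cf(u)$. Since $\int f\le C$, (ii) follows.

For fixed $s$, $\psi_{l'}(h_l+s)$ tends to $\infty$, $\varphi_{l'}(s)$ or $0$,
according as $h_{l'}$ is smaller than, equal to or larger than $h_l$. Hence
$r_k'(h_l+s)$ converges for every $s\ne0$. Distinct horizons drift apart, and
$\theta(1+u)^q$ has integral $o(1)$ over $[0,\log^2n]$. Integrating $r_k'$, we
obtain (iii) by dominated convergence near each horizon.
\end{proof}

In particular, by \eqref{surv} and \eqref{slope},
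\begin{equation}\label{Gtail}
 \P(G>t)\le Ce^{-c(t-\hh)^+},\qquad\sum_{t=0}^\infty\P(G>t)=O(\log n).
\end{equation}

\section{Frozen colours and the main bounds}\label{Sbounds}

In this section and the next, we make the assumptions of Theorem~\ref{T1} and
put $r:=\max(p,2)$. For $j\preceq i$ with $\lambda_{ji}=0$, we set
$m_j(u):=e^{\delta u}$ and define $w_{jx}$ by \eqref{w}. Here
$\delta\in(0,\lambda_i^*)$ is fixed so small that $p\delta$ is less than the
constant in \eqref{slope}. Then
\begin{equation}\label{negl}
 \int_0^\infty e^{p\delta u-\Psi(x,u)}\dd u\le Ce^{p\delta\hh}=o(b_n^p),
 \qquad x\in\cS.
\end{equation}

\subsection{The upper bound}
Fix an integer time $t$. A ball of colour $l$ is \emph{frozen} at time $s\le t$
if $t-s>h_l-1$, and \emph{free} otherwise. All balls are free at time $t$. By
\eqref{mono}, a free ball has only free descendants.

Along each line of descent there is a first free ball. We call it a
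\emph{seed}, and say that it is \emph{planted} at the first moment when it is
present and free. Seeds thus arise in three ways: as initial balls that are
free, as frozen balls that become free, and as free balls added when a frozen
ball is drawn.

For $j\preceq i$ and an integer $L\in[0,t]$, consider the seeds of colour $j$
planted at times $\ge L$. Let $S_j^L(t)$ be the number of their descendants at
time $t$, themselves included, that have a colour $\preceq i$. Then
\begin{equation}\label{split}
 |X(t)|_i=\sum_{j\preceq i}S_j^0(t).
\end{equation}

Let $\rho_j$ be the first time that colour $j$ is present, and
$W_j:=1+X_j(\rho_j)$. We have $\rho_j<\infty$ a.s., and $S_j^L(t)=0$ if
$\rho_j>t$. Moreover $W_j\in L^r$: either $\rho_j=0$, or the law of
$X_j(\rho_j)$ is a mixture of the laws of $\xi_{kj}$ given $\xi_{kj}>0$.

\begin{lemma}\label{Lupper}
On the event $\{\rho_j\le t\}$, let $u:=t-\rho_j$ and $d:=(L-\rho_j)^+$. Then
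\begin{equation}\label{upper}
 \E\bigl[S_j^L(t)^pe^{-\theta N(t)}\mid\cF_{\rho_j}\bigr]
 \le CW_j^p\,m_j\bigl((u-d)\wedge h_j\bigr)^p\sum_{x\in\cS_j}e^{-\Psi(x,u)},
\end{equation}
where $C$ does not depend on $n$, $t$ or $L$.
\end{lemma}

\begin{proof}
Let $y:=X(\rho_j)$. By the strong Markov property and \eqref{surv}, the
left-hand side is at most
\begin{equation}\label{up1}
 e^{-y\cdot\psi(u)}\|S_j^L(t)\|_r^p .
\end{equation}
Here and in the rest of the proof, norms refer to the process that starts from
$y$ at time $\rho_j$ and has the rates \eqref{tilt}.

\step1{The frozen balls}
Let $Z_0$ be the number of frozen balls at time $\rho_j$. Let $Z(s)$ be $Z_0$
plus the number of balls added in $(\rho_j,s]$ that were frozen when added.
Only draws of frozen balls can increase $Z$, and there are at most $Z(s)$ such
balls. If a draw at time $s$ adds a frozen ball of colour $l$, then the last
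factor in \eqref{tilt} is at most $e^{-c(t-s-h_l+1)}$, by Lemma~\ref{Lpsi}(i)
and (A2). Thus \eqref{gron} applies with
\[
 f(s)=\sum_{l:\mu_l>0}e^{-c(t-s-h_l+1)}\mathbf 1\{t-s>h_l-1\},
\]
which has bounded integral. Hence $\|1+Z(t)\|_r\le C(1+Z_0)$.

\step2{The seeds}
For an integer $k\ge0$, let $B_k$ be the number of seeds of colour $j$ planted
at times $s$ with $k\le t-s<k+1$. At most $W_j$ of them are planted at time
$\rho_j$, and at most $Z(t)$ are frozen balls that become free. The others come
from draws of frozen balls during a time interval of length at most $1$. Apply
\eqref{gron} on this interval, with $f=1$, to the sum of $Z$ and their number.
We obtain
\[
 \|1+B_k\|_r\le C(W_j+Z_0).
\]

\step3{Their descendants}
Free balls never add frozen ones. Given the history of the frozen balls, the
seeds therefore evolve independently, with the rates \eqref{tilt}. Restoring
the original rates, and allowing more time, can only increase the number of
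descendants. Thus the contribution of the $B_k$ seeds is dominated by
$|X(k+1)|_i$ for the ordinary urn started at $B_ke_j$. By Lemma~\ref{Lgrowth},
its conditional $L^r$ norm is at most $C(1+B_k)m_j(k)$.

Only $k\le(u-d)\wedge h_j$ contribute to $S_j^L(t)$. Since $m_j$ grows
exponentially, Minkowski's inequality gives
\begin{equation}\label{up2}
 \|S_j^L(t)\|_r\le CW_j(1+Z_0)\,m_j\bigl((u-d)\wedge h_j\bigr).
\end{equation}

\step4{Conclusion}
Choose $x\in\cS_j$ with $x\le y$. Let $v$ be the sum of $y_l-x_l$ over the
colours $l$ that are frozen at time $\rho_j$. Then $Z_0\le C+v$, and
$(y-x)\cdot\psi(u)\ge cv$ by Lemma~\ref{Lpsi}(i). Consequently, using
Lemma~\ref{Lpsi}(ii),
\[
 (1+Z_0)^pe^{-y\cdot\psi(u)}\le C(1+v)^pe^{-cv}e^{-x\cdot\psi(u)}
 \le Ce^{-\Psi(x,u)}.
\]
Together with \eqref{up1} and \eqref{up2}, this proves \eqref{upper}.
\end{proof}

We sum \eqref{upper} over $t$ in two ways. First, let $L=0$. By
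\eqref{onestep}, \eqref{split} and \eqref{Gtail}, for integers $K\ge0$,
\begin{equation}\label{U}
\begin{split}
 U_n(K)&:=\sum_{t\ge K}\E\bigl[X_i(t+1)^pe^{-\theta N(t)}\bigr]\\
 &\phantom:\le C\log n+C\sum_{j\preceq i}\sum_{x\in\cS_j}
 \E\Bigl[W_j^p\int_{(K-\rho_j)^+}^\infty w_{jx}(u)\dd u\Bigr].
\end{split}
\end{equation}
Since $X_i$ is increasing, and
$\mathbf 1\{N(t)<n\}\le e^{1-\theta N(t)}$,
\begin{equation}\label{U2}
 \E[X_i(G)^p;\,G>K]\le U_n(K),\qquad\E[X_{ni}^p;\,T_n>K]\le eU_n(K).
\end{equation}
In particular, \eqref{Ibounds} and \eqref{negl} give $\E X_i(G)^p\le CI_n$.

Secondly, we show that late seeds contribute little.

\begin{lemma}\label{Llate}
There are numbers $\varepsilon_L$, tending to $0$ as $L\to\infty$, such that
\[
 \limsup_{n\to\infty}\frac1{I_n}\sum_{j\preceq i}\sum_{t\ge L}
 \E\bigl[S_j^L(t)^pe^{-\theta N(t)}\bigr]\le\varepsilon_L .
\]
\end{lemma}

\begin{proof}
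The colours $j\notin\sJ$ contribute $o(I_n)$, by \eqref{upper} and
\eqref{negl}. Let $j\in\sJ$ and $x\in\cS_j$. If $d\le u\le h_j+d/2$, then
$u-d\le(u\wedge h_j)-d/2$, and thus
$m_j((u-d)\wedge h_j)\le e^{-cd}m_j(u\wedge h_j)$. On the other hand,
\eqref{slope} gives
$\int_{h_j+d/2}^\infty w_{jx}\le Ce^{-cd}w_{jx}(h_j)\le Ce^{-cd}I_n$. Hence the
sum of the right-hand side of \eqref{upper} over $t\ge L\vee\rho_j$ is at most
$CW_j^pe^{-cd}I_n$. We may take
\[
 \varepsilon_L:=C\sum_{j\in\sJ}\E\bigl[W_j^pe^{-c(L-\rho_j)^+}\bigr],
\]
which tends to $0$ by dominated convergence.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{Llower}
Let $j\in\sJ$ and $x\in\cS_j$. There are constants $u_0$ and $c_1,c_2>0$ such
that, for $u_0\le u\le h_j$,
\begin{equation}\label{lower}
 \E_x\bigl[e^{-\theta N(u)};\,X_i(u)\ge c_1m_j(u)\bigr]\ge c_2e^{-\Psi(x,u)}.
\end{equation}
Moreover, for $K\ge u_0$,
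\begin{equation}\label{lower2}
 \E[X_i(G)^p;\,G>K]\ge c\sum_{u\in\mathbb Z\cap[K,h_j]}w_{jx}(u).
\end{equation}
\end{lemma}

\begin{proof}
Split the urn into independent parts started at $x_je_j$ and $x-x_je_j$. Choose
the constants suitably. By Lemma~\ref{Lgrowth}, with probability at least $1/2$
the first part satisfies $X_i(u)\ge c_1m_j(u)$ and
$N(u)\le C(1+u)^{\nu_j}e^{\mu_ju}$ for all $u\ge u_0$. The latter bound gives
$\theta N(u)\le C$ for $u\le h_j$. The second part contributes a factor at
least $e^{-x\cdot\psi(u)}\ge ce^{-\Psi(x,u)}$, by \eqref{surv} and
Lemma~\ref{Lpsi}(ii). This proves \eqref{lower}.

Since $x\in\cS$, we have $\P(X(1)=x,\,G>1)\ge c$. By the Markov property and
\eqref{lower}, the event
$\mathcal E_u:=\{G>1+u,\ X_i(1+u)\ge c_1m_j(u)\}$ has probability at least
$ce^{-\Psi(x,u)}$. As $X_i$ is increasing and $m_j$ grows exponentially,
\[
 \sum_{u\in\mathbb Z\cap[K,h_j]}m_j(u)^p\mathbf 1_{\mathcal E_u}
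 \le CX_i(G)^p\mathbf 1\{G>K\};
\]
indeed, the sum is bounded by a multiple of its last nonzero term. Taking
expectations gives \eqref{lower2}.
\end{proof}

Together with the upper bound, this shows that
\begin{equation}\label{order}
 \E X_i(G)^p\asymp I_n .
\end{equation}

\section{Proof of the main theorem}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{T1}]
We show that the ratio of the two sides of \eqref{order} converges, and then
remove the randomization.

\step1{An approximation}
Fix an integer $L$. On $\{G>L\}$, consider those balls present at time $L$
whose colour $l$ satisfies $h_l\ge G-L$. Let $Y_L$ be the number of their
descendants of colour $i$ at time $G$. Put $Y_L:=0$ on $\{G\le L\}$.

Suppose that $t<G\le t+1$, where $t\ge L$ is an integer. The balls counted by
$X_i(G)-Y_L$ descend from balls at time $L$ with $h_l<t+1-L$. Those are frozen
at time $L$, relative to $t$. Their descendants at time $t$ therefore come from
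seeds planted after time $L$. By \eqref{onestep},
\[
 \E\bigl(X_i(G)-Y_L\bigr)^p\le\E X_i(L)^p
 +C\sum_{t\ge L}\E\Bigl[\Bigl(1+\sum_{j\preceq i}S_j^L(t)\Bigr)^p
 e^{-\theta N(t)}\Bigr].
\]
Hence \eqref{Gtail} and Lemma~\ref{Llate} yield
\begin{equation}\label{approx}
 \lim_{L\to\infty}\limsup_{n\to\infty}\E\bigl(X_i(G)-Y_L\bigr)^p/I_n=0.
\end{equation}
By the Markov property,
\begin{equation}\label{markov}
 \E Y_L^p=\E\bigl[e^{-\theta N(L)}H_n(X(L))\bigr],\qquad
 H_n(y):=\E_yY_0^p .
\end{equation}
We claim that, for $y\in\cS$,
\begin{equation}\label{claim}
 H_n(y)\le C(1+|y|)^pI_n,\qquad\lim_{n\to\infty}H_n(y)/I_n\text{ exists}.
\end{equation}
It suffices to prove this for the contribution to $H_n(y)$ from
$G\in(h',h'']$, for each stretch $(h',h'']$.

\step2{The bound in \eqref{claim}}
Write $y=y^1+y^2$, where $y^1$ consists of the balls whose colours have
horizons $\ge h''$. Let $X^1$ and $N^1$ be the composition and the counter of
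the urn started at $y^1$. When $G\in(h',h'']$, we have $Y_0=X_i^1(G)$. Given
$(X^1,N^1)$, the time $G$ has, by \eqref{surv}, the survival function
\[
 D(u):=\exp\{-\theta N^1(u)-y^2\cdot\psi(u)\}.
\]
The contribution of the stretch is thus
\begin{equation}\label{contr}
 \E\int_{(h',h'']}X_i^1(u)^p\,(-\mathrm dD(u)).
\end{equation}

Suppose first that $y^1$ contains a colour in $\sJ$. Let $j$ be such a colour
with $(\lambda_{ji},\kappa_{ji})$ maximal; then $h''\le h_j<\infty$. By
Lemma~\ref{Lgrowth}, $R(u):=X_i^1(u)/m_j(u)$ converges a.s.\ to a limit
$R(\infty)$, and $\|\sup_uR(u)\|_r\le C(1+|y|)$. With $F:=m_j^p$, integration
by parts gives
\begin{equation}\label{parts}
\begin{split}
 K_n&:=\int_{(h',h'']}F(u)\,(-\mathrm dD(u))\\
 &\phantom:=F(h')D(h')-F(h'')D(h'')+\int_{h'}^{h''}F'(u)D(u)\dd u .
\end{split}
\end{equation}
Choose $x\in\cS_j$ with $x\le y$. By \eqref{mono}, colours with horizons
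$\ge h''$ do not contribute to $\Psi(\cdot,u)$ for $u\le h''$. Thus
Lemma~\ref{Lpsi}(ii) gives $D(u)\le Ce^{-\Psi(x,u)}$ on $[h',h'']$. Since
$F'\le CF$, it follows that $K_n\le CI_n$, with a deterministic $C$ that does
not depend on $y$. The integral in \eqref{contr} is therefore at most
$CI_n\sup_uR(u)^p$, which gives the required bound.

If $y^1$ contains no colour in $\sJ$, argue in the same way with $e^{\delta u}$
and $X_0$ in place of $m_j(u)$ and $x$. By \eqref{negl}, the contribution is at
most $C(1+|y|)^pe^{p\delta\hh}=o(I_n)$. This covers the unbounded stretch.

\step3{The limit in \eqref{claim}}
Return to the first case of Step 2, with $y$ fixed. On $[h',h'']$, write
$F(u)D(u)=w(u)\chi(u)$, where
\[
 w(u):=F(u)e^{-\Psi(y,u)},\qquad
 \chi(u):=\exp\Bigl\{-\theta N^1(u)-\sum_ky^2_kr_k(u)\Bigr\}.
\]
Let $h''=h_l$. By Lemma~\ref{Lgrowth}, $N^1(u)(1+u)^{-\nu_l}e^{-\mu_lu}$ has
a.s.\ a finite limit. Hence, a.s., $\theta N^1(h''-s)$ converges for each fixed
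$s$, and $\theta N^1(u)\to0$ whenever $h''-u\to\infty$. Now use
Lemma~\ref{Lpsi}. Almost surely, $\chi$ is bounded uniformly in $n$; it
converges at $h''-s$, and at $h'+s$ if $h'>0$, for each fixed $s\ge0$; and it
converges to a constant when the distance to both ends tends to $\infty$.

As in Lemma~\ref{LI}, $w(u)$ is proportional to
$(1+u)^{p\kappa_{ji}}e^{\sigma u}$ on the stretch. Also,
$F'(u)/F(u)\to p\lambda_{ji}$ as $u\to\infty$. If $\sigma\ne0$, dominated
convergence near the end where $w$ is largest shows that
\[
 \int_{h'}^{h''}F'(u)D(u)\dd u\Big/\int_{h'}^{h''}w(u)\dd u
\]
converges. If $\sigma=0$, the same follows from the convergence of $\chi$ away
from the ends. Each of $w(h')$, $w(h'')$ and $\int_{h'}^{h''}w$ is a scale and
is $O(I_n)$, because $w\le w_{jx}$. Its ratio to $I_n$ therefore has a finite
limit. Hence \eqref{parts} shows that $K_n/I_n$ converges a.s.

Since $R(u)\to R(\infty)$, and bounded $u$ contribute $O(1)=o(I_n)$, the
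integral in \eqref{contr} equals $R(\infty)^pK_n+o(I_n)$ a.s. Step 2 provides
an integrable majorant, so we may take expectations. This completes the proof
of \eqref{claim}.

\step4{Conclusion}
By \eqref{markov}, \eqref{claim} and dominated convergence, $\E Y_L^p/I_n$
converges for every $L$. Use \eqref{approx}, together with Minkowski's
inequality if $p\ge1$ and the subadditivity of $v\mapsto v^p$ if $p<1$. It
follows that $\E X_i(G)^p/I_n$ converges to some $C_0$, and $0<C_0<\infty$ by
\eqref{order}. By \eqref{abel},
\[
 \sum_{k\ge1}e^{-\theta k}\E X_{ki}^p\sim C_0\theta^{-1}I_{1/\theta},
 \qquad\theta\downarrow0 .
\]
Karamata's Tauberian theorem \cite[Theorem XIII.5.5]{Fel} says that if
$c_k\ge0$ is monotone and
$\sum_kc_ke^{-\theta k}\sim\theta^{-1-\alpha}\ell(1/\theta)$, with $\alpha>-1$
and $\ell$ slowly varying, then $c_k\sim k^\alpha\ell(k)/\Gamma(1+\alpha)$. The
sequence $\E X_{ki}^p$ is increasing, and $I_n$ is a scale by Lemma~\ref{LI}.
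Hence $\E X_{ni}^p\sim C_0I_n/\Gamma(1+\alpha)$.
\end{proof}

\section{Moment convergence}\label{SLp}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\omega_n:=\sqrt{\log\log n}$. In view of \eqref{slln}, convergence in
$L^p$ is equivalent to uniform integrability of $(X_{ni}/b_n)^p$.

\step1{Necessity}
Suppose that uniform integrability holds. We have $X_i(G)=X_{\tau i}$, where
$\tau$ is geometric with mean $\sim n$ and independent of the urn. Since
$b_{\tau\vee2}/b_n\le C(1+\tau/n)^C$, the variables $(X_i(G)/b_n)^p$ are
uniformly integrable too. By \eqref{Gtail}, $\P(G>\hh+\omega_n)\to0$. Hence
\eqref{lower2} gives
\[
 cI_n'\le\E[X_i(G)^p;\,G>\hh+\omega_n]=o(b_n^p).
\]

\step2{Sufficiency}
Suppose that $I_n'=o(b_n^p)$. We claim that, for $j\in\sJ$, $x\in\cS_j$ and
fixed $K\ge0$,
\begin{equation}\label{tight}
 \limsup_{n\to\infty}b_n^{-p}\int_{\hh+K}^\infty w_{jx}(u)\dd u\le Ce^{-cK}.
\end{equation}
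If $h_j=\hh$, this follows from \eqref{slope}.

If $h_j>\hh$, the integral over $u\ge\hh+\omega_n$ is $O(I_n')$. On
$[\hh,\hh+\omega_n]$ we have $w_{jx}(u)\asymp m_j(\hh)^pe^{\sigma(u-\hh)}$ for
a constant $\sigma$. If $(\lambda_{ji},\kappa_{ji})<(\lambda_i^*,\kappa_i)$,
then $m_j(\hh)\le Cb_n/\log n$, and this interval contributes $o(b_n^p)$.
Otherwise $m_j(\hh)\asymp b_n$. Then $\sigma<0$, since $\sigma\ge0$ would give
$I_n'\ge cb_n^p$. This proves \eqref{tight}, and also that $I_n=O(b_n^p)$.

Insert \eqref{tight} and \eqref{negl} in \eqref{U}, treating $\rho_j\le K/2$
and $\rho_j>K/2$ separately. By \eqref{U2}, for integers $K$,
\[
 \limsup_{n\to\infty}b_n^{-p}\E\bigl[X_{ni}^p;\,T_n>\lceil\hh\rceil+K\bigr]
 \le Ce^{-cK}+C\sum_{j\in\sJ}\E[W_j^p;\,\rho_j>K/2],
\]
which tends to $0$ as $K\to\infty$. On the complementary event,
$X_{ni}\le X_i(\lceil\hh\rceil+K)$. For fixed $K$, \eqref{growth} bounds this
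by $b_n$ times a fixed variable in $L^p$. Uniform integrability follows.

\step3{The critical exponent}
For a scenario, $w_{jx}(h_l)=b_n^pe^{pg_n-\Psi(x,h_l)}$. If $p<p_i$, then
\eqref{pi} and \eqref{slope} give $pg_n-\Psi(x,h_l)\le C-c(h_l-\hh)$ for every
scenario. On each stretch in $[\hh,h_j]$, $\log w_{jx}$ is within $O(1)$ of a
linear function. Thus $w_{jx}(u)\le Cb_n^pe^{-c(u-\hh)}$ on $[\hh,h_j]$, and
$I_n'=o(b_n^p)$.

If $p>p_i$, a minimizing scenario in \eqref{pi} gives
$I_n\ge cb_n^pe^{cg_n}\ge cb_n^p(\log n)^c$, and we apply Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The cost $\Psi(x,h_l)$ has order $\log n$ if $\mu_l<\hl$, and is
$O(\log\log n)$ if $\mu_l=\hl$. Hence a scenario gives a finite value in
\eqref{pi} in exactly two cases. Either the first coefficient in \eqref{gain}
is positive; or $\mu_l=\hl$, the first coefficient vanishes, and the second is
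positive.

For given $j$, the first coefficient is largest for $l=j$. So the first case
occurs if and only if (i) fails. Suppose that (i) holds. The second case
requires $\lambda_{ji}=\lambda_i^*$, and then (i) forces $\mu_j=\hl$. The
second coefficient is again largest for $l=j$, so this case occurs if and only
if (ii) fails.
\end{proof}

It remains to consider $\lambda_i^*=0$. The ancestors of $i$ then form a
triangular urn. By \cite[Theorems 4.1 and 12.3]{J24}, $t^{-\kappa_i}X_i(t)$ has
a positive limit, a.s.\ and in $L^r$, whenever $r\ge2$ and all
$\xi_{kl}\in L^r$. If $\hl=0$, the same results show that $t^{-\kappa_0}N(t)$
has a positive limit for an integer $\kappa_0\ge1$. Put $t_n:=n^{1/\kappa_0}$
if $\hl=0$, and $t_n:=\hh$ if $\hl>0$.

\begin{theorem}\label{T0}
Assume \textup{(A1)--(A3)}, $\lambda_i^*=0$ and $\E\xi_{kl}^p<\infty$ for all
$k,l$. Then $X_{ni}/t_n^{\kappa_i}$ converges to a positive limit a.s.\ and in
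$L^p$.
\end{theorem}

\begin{proof}
In both cases, $T_n/t_n$ and $\theta N(t_n)$ have positive limits a.s. The
first limit gives the a.s.\ convergence. The second gives
$X_0\cdot\psi(t_n)\ge c$, so $X_0\cdot\psi(kt_n)\ge ck$ for $k\ge1$, by
convexity. The process with rates \eqref{tilt} is stochastically smaller than
the original one. Therefore
\begin{align*}
 \E[X_{ni}^p;\,T_n>Kt_n]
 &\le e\sum_{k\ge K}\E\bigl[X_i((k+1)t_n)^pe^{-\theta N(kt_n)}\bigr]\\
 &\le Ct_n^{p\kappa_i}\sum_{k\ge K}(k+1)^{p\kappa_i}e^{-ck}.
\end{align*}
For fixed $K$, the variables $(X_i(Kt_n)/t_n^{\kappa_i})^p$ are uniformly
integrable. Hence so are $(X_{ni}/t_n^{\kappa_i})^p$.
\end{proof}

\section{Large deviations}\label{SLD}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $z:=n^y$. For $j\in\sJ_y$, we have $m_j(u_j)\asymp z$. Furthermore,
$u_j-\hh$ and $h_j-u_j$ are positive and of order $\log n$. The last equality
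in \eqref{t3} follows from \eqref{Psi}.

\step1{The upper bound}
Let $p$ be large. Split according to the integer $t$ with $t<T_n\le t+1$. By
\eqref{onestep}, Markov's inequality, \eqref{split} and \eqref{Gtail},
\[
 \P(X_{ni}\ge z)\le Cz^{-p}\log n+C\sum_{j\preceq i}\sum_{t\ge0}
 \E\bigl[e^{-\theta N(t)}\min\{1,S_j^0(t)^p/z^p\}\bigr].
\]
Condition on $\cF_{\rho_j}$. We may use either Lemma~\ref{Lupper} or the bound
\[
 \E[e^{-\theta N(t)}\mid\cF_{\rho_j}]
 \le C\sum_{x\in\cS_j}e^{-\Psi(x,t-\rho_j)},
\]
which follows from \eqref{surv} and Lemma~\ref{Lpsi}(ii). Thus colour $j$
contributes at most
\[
 C\sum_{x\in\cS_j}\int_0^\infty\min\{1,m_j(u\wedge h_j)^p/z^p\}\,
 e^{-\Psi(x,u)}\dd u .
\]

Let $j\in\sJ_y$, and take $p\lambda_{ji}$ larger than all slopes of
$\Psi(x,\cdot)$. Using also \eqref{slope}, the integrand is at most
$Ce^{-\Psi(x,u_j)-c|u-u_j|}$, which gives the bound in \eqref{t3}.

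For $j\in\sJ\setminus\sJ_y$, we have $m_j(h_j)/z\le n^{-c}$ with $c$
independent of $p$, so the integral is $O(n^{-cp}\log n)$. By \eqref{negl}, the
same holds for $j\notin\sJ$. Since $p$ is arbitrary, these terms are
$O(n^{-K})$ for every $K$.

\step2{The lower bound}
Let $j\in\sJ_y$ and $x\in\cS_j$. Choose $u=u_j+O(1)$ with $c_1m_j(u)\ge z$. For
a constant $K$, let $\Psi_K$ be the cost with $n$ replaced by $n/K$. We apply
\eqref{lower} with $n/K$, and \eqref{surv} and Lemma~\ref{Lpsi}(ii) with
$2n/K$. For large $n$,
\begin{align*}
 \P_x\bigl(N(u)\le n/2,\,X_i(u)\ge z\bigr)
 &\ge\E_x\bigl[e^{-KN(u)/n};\,X_i(u)\ge z\bigr]
 -e^{-K/4}\E_xe^{-KN(u)/(2n)}\\
 &\ge(c_2-Ce^{-K/4})e^{-\Psi_K(x,u)}.
\end{align*}
Here $C$ does not depend on $K$, because doubling $n$ shifts each finite
horizon $h_l$ by $\log2/\mu_l+o(1)$. Fix $K$ so large that
$c_2>Ce^{-K/4}$. Then $\Psi_K(x,u)=\Psi(x,u_j)+O(1)$.

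The original urn reaches $x$ in a fixed number of draws with positive
probability. As $X_{ni}$ is increasing in $n$, we conclude that
$\P(X_{ni}\ge z)\ge ce^{-\Psi(x,u_j)}$.
\end{proof}

\section{Examples}\label{Sex}

The rows of the displayed matrices are the replacement vectors. In
Examples~\ref{Ediag}--\ref{Eloglog}, all activities equal $1$.

\begin{example}\label{Echain}
The conditions of Corollary~\ref{C1} hold if $(\mu_j,\nu_j)=(\hl,\hk)$ for
every $j\in\sJ$. This is the case if the urn is balanced, or balanced in
expectation. Indeed, then $Aa=\hl a$, so $\E_{e_j}N(t)\asymp e^{\hl t}$
whenever $a_j>0$.

The conditions also hold whenever the classes are totally ordered by $\preceq$.
If $\lambda_i^*<\hl$, then every $j\preceq i$ has $(\mu_j,\nu_j)=(\hl,\hk)$. If
$\lambda_i^*=\hl$, then (i) is trivial. In that case both sides of the
inequality in (ii) equal minus the number of classes of root $\hl$ that come
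strictly after the class of $i$.

In particular, consider
\[
 \begin{pmatrix}\xi_{11}&\xi_{12}\\0&\xi_{22}\end{pmatrix},\qquad
 a_1>0,\quad\E\xi_{12}>0,\quad X_{01}>0.
\]
For both colours, \eqref{slln} holds in $L^p$ as soon as the replacements are
in $L^2\cap L^p$. With deterministic replacements, this proves the conjecture
in \cite[Remark 12.1]{J24} for the urns of \cite[Theorem 1.6]{J06}.
\end{example}

\begin{example}\label{Ediag}
Consider the diagonal urn with deterministic entries $\lambda_1>\lambda_2>0$
and $X_0=(x_1,x_2)$, where $x_1,x_2>0$. For $i=2$ we have $\sJ=\{2\}$,
$h_k=(\log n)/\lambda_k$, and $\Psi(X_0,u)=x_1(u-h_1)^+$ for $u\le h_2$. Thus
$p_2=x_1/\lambda_2$. Here the constants can be computed. With
$s_k:=x_k/\lambda_k$,
\begin{equation}\label{diag}
 \frac{\E X_{n2}^p}{\lambda_2^p}\sim
 \begin{cases}
 \dfrac{\Gamma(s_2+p)\Gamma(s_1-p\lambda_2/\lambda_1)}{\Gamma(s_2)\Gamma(s_1)}\,
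 n^{p\lambda_2/\lambda_1},&p<p_2,\\[2ex]
 \dfrac{p\,(1-\lambda_2/\lambda_1)\Gamma(s_2+p_2)}{\Gamma(s_2)\Gamma(s_1+1)}\,
 n^{s_1}\log n,&p=p_2,\\[2ex]
 \dfrac{p\,\Gamma(s_2+p_2)\Gamma(p-p_2)}{\Gamma(s_2)\Gamma(p-p_2+s_1+1)}\,
 n^{p-p_2+s_1},&p>p_2.
 \end{cases}
\end{equation}
This answers the question in \cite[Example 14.2]{J24}.

The first line follows from Theorem~\ref{T2}, since
$\hX_2=\lambda_2\zeta_2\zeta_1^{-\lambda_2/\lambda_1}$ with independent
Gamma$(s_k)$ variables $\zeta_k$.

For the other lines, let $N_1(t)$ count the draws of colour $1$, and let
$\tau_m$ be the time of the $m$th draw of colour $2$. They are independent, and
$X_{n2}\ge x_2+m\lambda_2$ if and only if $N_1(\tau_m)\le n-m$. The variable
$N_1(t)$ is negative binomial, so for $0\le k\le n$,
\[
 (1-ne^{-\lambda_1t})\binom{s_1+k}ke^{-x_1t}\le\P(N_1(t)\le k)
 \le\binom{s_1+k}ke^{-x_1t}.
\]
Furthermore, for $v>0$,
\[
 \E e^{-v\tau_m}=\prod_{k=0}^{m-1}\frac{x_2+k\lambda_2}{x_2+k\lambda_2+v}
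 \sim\frac{\Gamma(s_2+v/\lambda_2)}{\Gamma(s_2)}\,m^{-v/\lambda_2}.
\]
Hence, if $mn^{-\lambda_2/\lambda_1}\to\infty$ and $n-m\to\infty$,
\[
 \P(X_{n2}\ge x_2+m\lambda_2)\sim
 \frac{\Gamma(s_2+p_2)}{\Gamma(s_2)\Gamma(s_1+1)}\,(n-m)^{s_1}m^{-p_2}.
\]
For all $m\le n$, the probability is at most $\min(1,Cn^{s_1}m^{-p_2})$.
Multiplying by $pm^{p-1}$ and summing gives \eqref{diag}. For instance, if
$(\lambda_1,\lambda_2)=(2,1)$ and $X_0=(1,1)$, then
$\E X_{n2}\sim\sqrt{n/\pi}\,\log n$.
\end{example}

\begin{example}\label{Ewrong}
Let $X_0=(1,1,0)$ and take the replacement matrix
\[
 \begin{pmatrix}2&1&1\\0&1&0\\0&0&4\end{pmatrix}.
\]
Colours $1$ and $2$ both have $b_n=n^{1/2}$, and $X_{n2}/X_{n1}\to1$ a.s.\ by
\cite[Lemma 3.5]{J24}. Corollary~\ref{C1} gives $p_1=\infty$, so $\hX_1=\hX_2$
has moments of all orders.

For $i=2$, however, $\sJ=\{1,2\}$, $h_1=\hh=\frac14\log n$ and $h_2=\log n$,
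while $\Psi(X_0,u)=(u-\hh)^+$ for $u\le h_2$. Consequently,
\[
 \E X_{n2}^p\sim C(p)\,n^{\max(p/2,\;p-3/4)},\qquad p_2=3/2 .
\]
At $p=3/2$ we have $I_n'\asymp I_n\asymp b_n^p$. The normalized moment then has
a finite limit, but convergence in $L^p$ fails. This limit is therefore
strictly larger than $\E\hX_2^p$.

Now add a fourth colour with $\xi_4=e_1+2e_4$, and start from $e_2+e_4$. For
colour $2$, this changes $b_n$ to $n^{1/2}\log n$, while $I_n'$ is unchanged.
Still $p_2=3/2$, but now \eqref{slln} does hold in $L^{3/2}$.
\end{example}

\begin{example}\label{Eloglog}
The iterated logarithm in \eqref{t1} does occur. Let $X_0=(1,0,1)$ and take
\[
 \begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
For $i=3$ we have $b_n=n/\log n$, $\sJ=\{3\}$, $\hh=\log n-\log\log n$ and
$h_3=\log n$, while $\Psi(X_0,u)=(u-\hh)^+$ for $u\le h_3$. Thus $p_3=1$, and
Theorem~\ref{T1} gives
\[
 \E X_{n3}^p\sim C(p)\times
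 \begin{cases}
 (n/\log n)^p,&p<1,\\
 n\log\log n/\log n,&p=1,\\
 n^p/\log n,&p>1.
 \end{cases}
\]
\end{example}

\end{document}
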